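\documentclass[reprint,aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm,booktabs}
\newcommand{\kt}{k_{\rm th}}
\newcommand{\ph}{\hat{\bm p}}

\begin{document}
\title{Exchange interference and the orbital-resolved three-body line shape\\ across a $p$-wave Feshbach resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the three-body loss coefficient $L_3$ of a dilute thermal gas of identical fermions across a split $p$-wave Feshbach resonance. The result is exact to leading order in the ratio of the interaction range to the thermal wavelength. It holds at any fixed ratio of detuning or orbital splitting to temperature. The three pairs that can enter the resonance interfere, which multiplies the $n$th Laguerre mode of the pair amplitude by $1-4^{-n}$ in the thermal rate. Each orbital then shows a step at its zero-temperature resonance field, with $L_3\propto T^{-1}$ just below it and $L_3\propto T^{-3/2}$ just above it. The wings scale as $T^3V_p^4$, where $V_p$ is the scattering volume. We also obtain the rate into shallow dimers to all orders in temperature over binding energy. For $^6$Li, low-field wings predicted from published high-field data match the measurements within a factor of three. Omitting the interference overestimates them about tenfold.
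\end{abstract}
\maketitle

\textit{Introduction.} Three-body recombination limits the lifetime of resonantly interacting atomic gases, and it is also one of the most sensitive probes of their interactions~\cite{Chin}. For $s$-wave resonances, loss spectra can be compared with zero-range theories that remain valid at finite temperature and on resonance~\cite{BH,Rem}. The theory for identical fermions near a $p$-wave resonance is less complete.

Such resonances offer a route to anisotropic superfluids~\cite{GR}, and the dipolar interaction splits them into $|m_\ell|=1$ and $m_\ell=0$ components~\cite{Ticknor,Gerken}. Liu \textit{et al.}~\cite{Liu} resolved this doublet in $L_3$ near 159~G in $^6$Li and fitted it with a cascade model. Between 0.16 and 1.16~$\mu$K, their fitted splitting $\delta B$ grows from 7.6 to 15.9~mG, and their effective-range parameter $k_e$ falls from 0.151 to $0.095\,a_0^{-1}$. They attributed these drifts to near-unitary effects. A later study in a lattice also used an effective line shape~\cite{Yu}.

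The existing theories cover separate parts of the spectrum. Cascade equations~\cite{Li,Waseem,Welz} add pair probabilities and assume a quasi-bound level. The Faddeev calculation of Schmidt \textit{et al.}~\cite{Schmidt} keeps the $J^P=1^+$ channel, and it leaves the other channels and the near-resonant region open. The analytic rate into shallow dimers~\cite{JPC,Zhu} is a low-temperature expansion that diverges at resonance.

Here we solve the three-body problem through both orbital resonances, at leading order in the interaction range. The line shape is analytic and contains one short-range number per orbital, the atom-dimer relaxation coefficient. It reduces to the cascade law on the high-field flank. Below threshold and in both wings it is governed by an exchange interference that rate equations omit.

\textit{Setting.} We consider a Maxwell-Boltzmann gas of identical fermions in their lowest internal state. The coefficient $L_3$ is defined by $dn_1/dt=-L_3n_1^3$ in the limit of low density $n_1$. We set $\hbar=m=k_B=1$ and write $\kt=\sqrt T$, which is $\sqrt{mk_BT}/\hbar$ in ordinary units.

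The orbitals $\mu=x,y$ span the degenerate $|m_\ell|=1$ pair, and $\mu=z$ is $m_\ell=0$. Their phase shifts obey $k^3\cot\delta_\mu=-1/V_\mu-k_ek^2$, so the dimer energies are $E_\mu=-1/(k_eV_\mu)$. The scaled detunings are
\begin{equation}
x_\mu=\frac{E_\mu}{T}=\frac{B-B_\mu}{b},\qquad b=V_{\rm bg}\Delta\,k_e\kt^2 .
\label{eq:x}
\end{equation}
Here $V_{\rm bg}$ is the background scattering volume, $\Delta$ is the resonance width, and $B_z-B_{x,y}=\delta B$.

Let $a_\mu$ be the complex atom-dimer scattering length. The relaxation coefficient, called $K_{AD}$ in Ref.~\cite{Liu}, is $K_\mu=-6\pi\,{\rm Im}\,a_\mu>0$. Let $\ell$ be the largest of the potential range, $1/k_e$, and $|a_\mu|$, and let $Q=\max(\kt,|E_\mu|^{1/2})$. We assume that $Q\ell\ll1$ and that no trimer is tuned to the atom-dimer threshold. The expansion parameter is
\begin{equation}
\eta=Q\ell\,\ln(1/Q\ell).
\end{equation}
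We make no expansion in $x_\mu$. For $\ell=100\,a_0$, all data sets of Ref.~\cite{Liu} have $\kt\ell\lesssim0.02$.

\textit{Modeling.} We use the two-channel model~\cite{GR,JPC,Levinsen}. In a unit volume, two atoms with relative momentum $\bm u$ couple to the dimer $\mu$ with matrix element $gu_\mu$, where $g^2=24\pi/k_e$. Summing all two-body rescattering at pair energy $\mathcal E$ gives the propagator
\begin{equation}
D_\mu(\mathcal E)=\frac{1}{\mathcal E-E_\mu+i\mathcal E^{3/2}/k_e}.
\label{eq:D}
\end{equation}
Its width is $\Gamma_r(\mathcal E)=2\mathcal E^{3/2}/k_e$.

Take three atoms with center-of-mass momenta $\bm k_1,\bm k_2,\bm k_3$ and total energy $E$. Define $\bm u_1=(\bm k_2-\bm k_3)/2$ and its cyclic permutations, so that
\begin{equation}
E=u_i^2+\tfrac34k_i^2,\qquad \bm u_1+\bm u_2+\bm u_3=0 .
\label{eq:kin}
\end{equation}
Every collision starts with the association of one pair. Cyclic permutations are even, so the three choices add with the same sign. The amplitude to reach a deep-dimer channel $f$ is therefore
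\begin{equation}
M_f=g\sum_{i,\mu}t_{f\mu}(\bm k_i;E)\,u_{i\mu}D_\mu(u_i^2).
\label{eq:M}
\end{equation}
Here $t_{f\mu}$ is the full transition amplitude from an atom and an off-shell dimer. The same cyclic structure appears in Ref.~\cite{Schmidt} for the $1^+$ channel.

A $p$-wave dimer stays compact at resonance, and its $s$-wave collisions with an atom are insensitive to the detuning~\cite{JPC,Levinsen,DIncao}. The Supplemental Material (SM) derives the off-shell form of this statement. Up to relative corrections $O(\eta)$, $t_{f\mu}$ is a constant, and
\begin{equation}
2\pi\sum_f t^*_{f\nu}t_{f\mu}\,\delta(E-E_f)=K_\mu\delta_{\mu\nu}.
\label{eq:optical}
\end{equation}
There are $n_1^3/6$ triples per unit volume, and each event removes three atoms. The loss into deep dimers is thus
\begin{equation}
L_3^{\rm d}=\frac{12\pi}{k_e}\sum_\mu K_\mu
\Big\langle\Big|\sum_i u_{i\mu}D_\mu(u_i^2)\Big|^2\Big\rangle_T .
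\label{eq:Ld}
\end{equation}
This amplitude has odd parity. Without splitting it belongs to $J^P=1^-$.

The thermal average can be done exactly. The $\bm u_i$ are Gaussian vectors with variance $T/2$ per component, and any two of them have correlation coefficient $-1/2$. The functions
\begin{equation}
\varphi_n(\bm u)=u_\mu L_n^{(3/2)}(u^2/T),
\end{equation}
with $L_n^{(3/2)}$ a Laguerre polynomial, are harmonic-oscillator polynomials of degree $2n+1$. By Mehler's formula~\cite{DLMF}, averaging $\varphi_n(\bm u_2)$ at fixed $\bm u_1$ gives $(-1/2)^{2n+1}\varphi_n(\bm u_1)$. There are three direct terms and six cross terms, so
\begin{equation}
\Big\langle\sum_{i,j}\varphi_n(\bm u_i)\varphi_{n'}(\bm u_j)\Big\rangle_T
=3(1-4^{-n})\langle\varphi_n^2\rangle_T\,\delta_{nn'} .
\label{eq:mehler}
\end{equation}

\textit{Results.} Expanding $u_\mu D_\mu(u^2)$ in the $\varphi_n$ and using Eq.~(\ref{eq:mehler}) gives our main result,
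\begin{align}
L_3^{\rm d}&=\frac{3(4\pi)^{3/2}}{\kt^3}\big[2K_x\Phi(x_x)+K_z\Phi(x_z)\big],
\label{eq:main}\\
\Phi(x)&=\frac{\epsilon}{\pi}\sum_{n=1}^\infty(1-4^{-n})\,|c_n(x)|^2 ,
\label{eq:Phi}
\end{align}
where $\epsilon=\kt/k_e$ and
\begin{equation}
c_n(x)=\sqrt{\frac{n!}{\Gamma(n+\frac52)}}
\int_0^\infty\!dy\,\frac{y^{3/2}e^{-y}L_n^{(3/2)}(y)}{y-x+i\epsilon y^{3/2}} .
\label{eq:cn}
\end{equation}
At fixed $x_\mu$ of either sign, including zero, the relative error is $O(\eta)$. Adding pair probabilities instead of amplitudes would give every mode $n\ge0$ unit weight. Exchange removes the mode $n=0$ completely, because $\sum_i\bm u_i=0$.

As $\epsilon\to0$, the series can be summed (see SM):
\begin{equation}
\Phi(x)\simeq
\begin{cases}
e^{-x}, & x>0,\\
\epsilon F(|x|), & x\le0,
\end{cases}
\label{eq:step}
\end{equation}
with the parameter-free function
\begin{equation}
F(z)=\frac{3}{4\sqrt\pi}\int_0^\infty\!
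\frac{e^{-zs}\,s^3(9s^2+80s+80)\,ds}{(1+s)^{5/2}(4+s)^2(4+3s)^2}.
\label{eq:F}
\end{equation}
The first line of Eq.~(\ref{eq:step}) is the dilute cascade law in the form given by Welz \textit{et al.}~\cite{Welz}, here obtained from the three-body amplitude. The second line describes relaxation through virtual dimers. Table~\ref{tab:F} compares $F$ with the function $F_{\rm inc}$ that results from adding probabilities. At a detuning of one thermal energy, exchange already lowers the loss eightfold.

\begin{table}[b]
\caption{The low-field line shape with ($F$) and without ($F_{\rm inc}$) exchange interference, in units of $10^{-3}$.}
\label{tab:F}
\begin{tabular}{lccccccc}
\toprule
$z=|E_\mu|/T$ & 0 & 0.5 & 1 & 1.5 & 2 & 3 & 4\\
\midrule
$F$ & 354 & 21.1 & 7.54 & 3.61 & 2.01 & 0.80 & 0.39\\
$F_{\rm inc}$ & 564 & 106 & 59.4 & 39.4 & 28.4 & 17.2 & 11.6\\
\bottomrule
\end{tabular}
\end{table}

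Each orbital contributes a step at $B=B_\mu$. Its two edges are
\begin{align}
L_{3,\mu}^{\rm d}(B_\mu^-)&=24\pi\Big(\frac{2\pi}{\sqrt3}-3\Big)\frac{K_\mu}{k_e\kt^2},
\label{eq:below}\\
L_{3,\mu}^{\rm d}(B_\mu^+)&=24\pi^{3/2}\,\frac{K_\mu}{\kt^3}.
\label{eq:above}
\end{align}
They scale as $T^{-1}$ and $T^{-3/2}$, so neither follows the unitary $T^{-2}$ law. The two steps are separated by $\delta B$ at every temperature. The doubling of the fitted splitting in Ref.~\cite{Liu} is therefore not a property of the three-body collision.

The ratio of the two edges is $0.354\,\kt/k_e$. This ratio, or more generally the ratio of wing to flank, determines $k_e$ independently of the overall relaxation strength, the density calibration, and $V_{\rm bg}\Delta$. The width $b$ alone gives only the product $V_{\rm bg}\Delta\,k_e$.

In the wings, $1\ll|x|\ll(\kt\ell)^{-2/3}$, the mode $n=1$ dominates the nonresonant part of $\Phi$. On both sides of the resonance it gives
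\begin{equation}
L_{3,\mu}^{\rm d}\simeq\frac{135\pi}{4}\,K_\mu k_e^3V_\mu^4\kt^6 ,
\label{eq:wing}
\end{equation}
to which the exponential term is added for $x>0$. This obeys the $E^3$ threshold law of the odd-parity channel~\cite{Esry}. A thermally averaged Breit-Wigner profile instead has wings proportional to $TV_\mu^2$. That scaling is forbidden for three identical fermions, whose rate must vanish at least as fast as $E^2$.

When $E_\nu=-\kappa_\nu^2<0$, the atoms can also form the shallow dimer $\nu$. The outgoing momentum satisfies $3p^2/4=E+\kappa_\nu^2$. The factor $t_{f\mu}$ in Eq.~(\ref{eq:M}) is then replaced by (see SM)
\begin{equation}
\mathcal T_{\nu\mu}(\bm p,\bm k)=3\pi a_\mu\delta_{\nu\mu}
+g^2\frac{(\bm k+\frac{\bm p}2)_\nu(\bm p+\frac{\bm k}2)_\mu}
{\kappa_\nu^2+(\bm k+\frac{\bm p}2)^2}.
\label{eq:T}
\end{equation}
The golden-rule phase-space factor is $2p/3\pi$. The event rate per unit volume is then $\alpha_\nu n_1^3$, with
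\begin{equation}
\alpha_\nu=\frac{8}{3k_e}\Big\langle p\,\Big|\sum_{i,\mu}
\mathcal T_{\nu\mu}(\bm p,\bm k_i)\,u_{i\mu}D_\mu(u_i^2)\Big|^2\Big\rangle_{T,\ph}.
\label{eq:alpha}
\end{equation}
This explicit average holds for any $T/\kappa_\nu^2$ and any splitting, and it remains finite as $\kappa_\nu\to0$. At fixed $x_\mu$ it is smaller than $L_3^{\rm d}$ by a factor of order $\kt\ell$. Deep dimers therefore dominate on both sides of the line center, and shallow dimers take over only far into the low-field wing.

For degenerate orbitals and $T\ll\kappa^2$, the sum $\alpha=\sum_\nu\alpha_\nu$ becomes
\begin{align}
\alpha&=\frac{2304\sqrt3\,\pi^2T^2}{k_e^3\kappa^5}
\Big[1+C\,\frac{T}{\kappa^2}+\dots\Big],\nonumber\\
C&=\frac{15}{256}\Big|k_ea+\frac{22}{15}\Big|^2-\frac{1643}{480}.
\label{eq:C}
\end{align}
The leading term reproduces the universal $V_p^{5/2}$ result of Refs.~\cite{JPC,Zhu}, including its prefactor. This checks the normalization of Eq.~(\ref{eq:M}). The coefficient $C$ includes every partial wave and differs from the approximate one of Ref.~\cite{Zhu}, as discussed in the SM.

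Equation~(\ref{eq:main}) can be tested against the tables of Ref.~\cite{Liu}. We take $K_\mu=K_{AD}$ for all orbitals and fix $\delta B=7.6$~mG and $k_e=0.151\,a_0^{-1}$ at every temperature. The slope and height of the high-field flank give $b$ and $K_{AD}$. The low-field wing then follows with no further input.

Table~\ref{tab:data} shows the result. With interference, the six predictions lie within a factor of three of the data, and the geometric mean of prediction over measurement is 1.1. Without interference they are 4 to 23 times too large. The remaining scatter exceeds the statistical errors, and $K_{AD}$ depends exponentially on $b$. The comparison therefore supports the interference but does not establish it.

\begin{table}[t]
\caption{Low-field loss in $^6$Li predicted from the high-field flank. For each temperature we list the two points of Ref.~\cite{Liu} nearest to $\Delta B\equiv B-B_x=-b$. The last three columns give $L_3$ in $10^{-37}$~m$^6$/s, and $K_{AD}$ is in $10^{-15}$~m$^3$/s.}
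\label{tab:data}
\footnotesize
\begin{tabular}{ccccccc}
\toprule
$T$ ($\mu$K) & $b$ (mG) & $K_{AD}$ & $\Delta B$ (mG) & measured & $F$ & $F_{\rm inc}$\\
\midrule
0.35 & 3.00 & 1.1 & $-2.0$ & $2.9\pm2.1$ & 3.5 & 23\\
 & & & $-4.5$ & $1.9\pm1.0$ & 0.92 & 11\\
0.42 & 2.99 & 1.7 & $-2.7$ & $0.96\pm0.10$ & 2.8 & 22\\
 & & & $-3.8$ & $0.70\pm0.12$ & 1.6 & 16\\
1.16 & 8.26 & 0.61 & $-7.4$ & $0.36\pm0.04$ & 0.41 & 3.2\\
 & & & $-9.8$ & $0.65\pm0.08$ & 0.26 & 2.5\\
\bottomrule
\end{tabular}
\end{table}

We do not fit the measured peaks, because they are not in the dilute limit. That limit requires $\Gamma_r\gg K_{AD}n_1$. At 0.16~$\mu$K one has $\Gamma_r(3T/2)=38$~s$^{-1}$. At $n_1=10^{17}$~m$^{-3}$, $K_{AD}n_1$ is 17~s$^{-1}$ with the coefficient of Ref.~\cite{Liu} and about 100~s$^{-1}$ with those of Table~\ref{tab:data}. In the cascade equations, finite density multiplies $e^{-x}$ by $\Gamma_r(E_\mu)/[\Gamma_r(E_\mu)+K_\mu n_1]$~\cite{Waseem,Welz}. Each step then becomes a $(B-B_\mu)^{3/2}$ onset at the same field. This saturation may explain the drifting fit parameters, but we have not shown that quantitatively.

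\textit{Conclusion.} We have obtained the orbital-resolved three-body loss coefficient through a $p$-wave resonance, for both deep and shallow products, with an error controlled by the interaction range. The solution joins the cascade regime to the shallow-dimer regime and covers the near-resonant region between them. It gives new threshold and wing laws, and it ties $\delta B$ and $k_e$ to features that need no thermal correction.

A low-density measurement of the wing-to-flank ratio would test the interference directly. Extending the calculation to the saturated peak of a degenerate gas, and computing $a_\mu$ from realistic potentials, remain open problems.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\section*{Supplemental Material}

\section{Low-energy form of the atom-dimer amplitudes}

We derive Eqs.~(\ref{eq:optical}) and (\ref{eq:T}) by separating the momentum scales in the three-body integral equation.

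Consider an atom with momentum $\bm k$ and a dimer $\mu$ with momentum $-\bm k$. The dimer breaks into atoms $\bm p$ and $-\bm k-\bm p$ with vertex $g(\bm p+\bm k/2)_\mu$. The second of these atoms binds to the incoming one with vertex $-g(\bm k+\bm p/2)_\nu$. This gives the known exchange kernel~\cite{Levinsen,Schmidt}
\begin{equation}
X_{\nu\mu}(\bm p,\bm k)=g^2\frac{(\bm k+\bm p/2)_\nu(\bm p+\bm k/2)_\mu}{k^2+p^2+\bm k\cdot\bm p-E-i0}.
\end{equation}
Let $U$ be the short-range atom-dimer interaction, which is absorptive once the deep channels are eliminated. Let $w_f$ be the short-range vertex into channel $f$. Both vary on the momentum scale $1/\ell$, which also cuts off $X$. With $\mathcal V=X+U$ and $G_\mu(q)=D_\mu(E-3q^2/4)$,
\begin{equation}
\mathcal T=\mathcal V+\mathcal VG\mathcal T,\qquad t_f=w_f+t_fG\mathcal V .
\label{eq:STM}
\end{equation}
Products include $\int d^3q/(2\pi)^3$ and a sum over orbitals. The external momenta are $O(Q)$, and $\mathcal V=O(\ell)$. We split each loop at $q\sim Q$.

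(i) For $q\lesssim Q$, a loop supplies a volume $Q^3$, a propagator $Q^{-2}$, and one more vertex $\ell$. Its relative size is $Q\ell$. The poles of $G$ and $X$ are integrated with the outgoing-wave prescription. They leave at most logarithms at exceptional external momenta, which are square integrable in the thermal average.

(ii) For $q\gg Q$, we set the external momenta, $E$, and $E_\mu$ to zero. This changes $\mathcal V$ by $O(\ell Q/q)$ and changes $G\sim q^{-2}$ by a relative amount $O(Q^2/q^2)$. The relative error is of order $\ell\int_Q^{1/\ell}dq\,Q/q=\eta$.

What remains is Eq.~(\ref{eq:STM}) with its zero-energy kernel, which is kept to all orders. The absence of a threshold trimer means that this equation is invertible, so the errors stay $O(\eta)$. Its solution does not depend on $\bm k$, $\bm p$, $E$, or the detuning. The only term that keeps an order-one dependence on the low momenta is the single exchange $X$, which contains no loop.

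Hence $t_f$ and $\mathcal T-X$ are constants. Axial symmetry and the $m_\ell=\pm1$ degeneracy make $\mathcal T-X$ diagonal, and likewise the left side of Eq.~(\ref{eq:optical}). We fix these constants at the atom-dimer threshold, $\bm k=\bm p=0$ and $E=E_\mu<0$, where $X=0$. The reduced mass is $2/3$, so $\mathcal T=3\pi a_\mu$ there. The optical theorem then gives Eq.~(\ref{eq:optical}). Putting $E=3p^2/4-\kappa_\nu^2$ in $X$ gives Eq.~(\ref{eq:T}).

Three atoms can also reach short distances without first forming a resonant pair. That amplitude lacks the large factor $D_\mu$ and is of higher order in $Q\ell$.

\section{Evaluation of the line shape}

Write $d(y)=(y-x+i\epsilon y^{3/2})^{-1}$. The $c_n$ are the coefficients of $d$ in an orthonormal basis for the weight $y^{3/2}e^{-y}$. Therefore
\begin{equation}
\mathcal N\equiv\sum_{n\ge0}|c_n|^2=\int_0^\infty y^{3/2}e^{-y}|d|^2dy .
\end{equation}
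The direct terms of Eq.~(\ref{eq:Ld}) equal $3\langle u_\mu^2|D_\mu|^2\rangle_T=2\mathcal N/(\sqrt\pi\,T)$. This fixes the prefactor in Eq.~(\ref{eq:main}), and
\begin{equation}
\Phi=\frac\epsilon\pi\Big[\mathcal N-\sum_{n\ge0}4^{-n}|c_n|^2\Big].
\label{eq:fast}
\end{equation}

For $x>0$, the function $\epsilon y^{3/2}|d|^2/\pi$ tends to $\delta(y-x)$, so $\epsilon\mathcal N/\pi\to e^{-x}$. Each $c_n$ has a finite limit, and $\epsilon|c_n|^2\le\epsilon\mathcal N$ is bounded. The second term of Eq.~(\ref{eq:fast}) thus vanishes by dominated convergence.

For $x=-z\le0$ we have $|d|\le1/y$, so $d\to1/(y+z)$ in the weighted norm. The Laplace transform of $y^{3/2}L_n^{(3/2)}(y)$ gives
\begin{equation}
c_n=\sqrt{\frac{\Gamma(n+\frac52)}{n!}}\int_0^\infty\frac{e^{-zr}r^n\,dr}{(1+r)^{n+5/2}} .
\label{eq:lap}
\end{equation}
The binomial series then yields
\begin{equation}
\sum_n\rho^nc_n^2=\Gamma(\tfrac52)\iint\frac{e^{-z(r+r')}\,dr\,dr'}{[1+r+r'+(1-\rho)rr']^{5/2}} .
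\end{equation}
Put $s=r+r'$ and $rr'=s^2(1-v^2)/4$. The measure becomes $s\,ds\,dv$ with $0\le v\le1$. For $\rho=1$ the $v$ integral is $(1+s)^{-5/2}$, which defines $F_{\rm inc}=\mathcal N/\pi$. For $\rho=1/4$ it is
\begin{equation}
\int_0^1\frac{dv}{(A-A'v^2)^{5/2}}=\frac{3A-2A'}{3A^2(1+s)^{3/2}},
\end{equation}
with $A'=3s^2/16$ and $A=1+s+A'=(4+s)(4+3s)/16$. The difference of the two $v$ integrals is
\begin{equation}
\frac{A'\,[5(1+s)+3A']}{3A^2(1+s)^{5/2}} .
\end{equation}
Multiplying by $\Gamma(\frac52)\,s\,e^{-zs}/\pi$ and integrating over $s$ gives Eq.~(\ref{eq:F}).

At $z=0$, Eq.~(\ref{eq:lap}) gives $c_n^2=\pi\,n!/[4\Gamma(n+\frac52)]$, and $\mathcal N=\sqrt\pi$. The exchange sum is
\begin{equation}
\frac{\sqrt\pi}{3}\,{}_2F_1(1,1;\tfrac52;\tfrac14)=4\sqrt\pi\Big(1-\frac{\pi}{2\sqrt3}\Big).
\end{equation}
Thus $F(0)=(2\pi/\sqrt3-3)/\sqrt\pi$, which gives Eq.~(\ref{eq:below}).

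For $|x|\gg1$ and thermal $y$, we have $d=-1/x-y/x^2+\dots$, so $|c_1|^2\simeq\Gamma(\frac72)/x^4$. The nonresonant part of $\Phi$ is then $45\epsilon/(32\sqrt\pi\,x^4)$, which gives Eq.~(\ref{eq:wing}). The cancellation of the $1/x$ term can enlarge the relative error by at most a factor of order $|x|$. Requiring $\eta|x|\ll1$ gives the stated window, up to a logarithm.

Table~\ref{tab:F} follows from the first few terms of Eq.~(\ref{eq:fast}). Let $q_n$ be the integral in Eq.~(\ref{eq:cn}) at $\epsilon=0$, and let $I=\sqrt\pi-\pi\sqrt z\,e^z\,{\rm erfc}\sqrt z$. Then
\begin{align}
q_0&=\tfrac12\sqrt\pi-zI,\qquad \mathcal N=\tfrac32I-q_0,\nonumber\\
q_1&=(\tfrac52+z)q_0-\Gamma(\tfrac52),\\
(n+1)q_{n+1}&=(2n+\tfrac52+z)q_n-(n+\tfrac32)q_{n-1}.\nonumber
\end{align}

\section{Expansion of the shallow-dimer rate}

For degenerate orbitals, $D(u_i^2)=4/[3(p^2-k_i^2)]$ at leading order. We measure $\bm k_i$ and $\bm u_i$ in units of $p$, and $E$ in units of $p^2$. Define $\tilde a=k_ea/8$ and, for each $i$,
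\begin{equation}
c=\bm k\cdot\ph,\qquad h=\bm u\cdot\ph,\qquad e=\bm k\cdot\bm u .
\end{equation}
Equation~(\ref{eq:alpha}) becomes $\alpha=(16g^6/81\pi)\langle|\bm m|^2/p\rangle$, where
\begin{equation}
\bm m=\sum_i\frac{1}{1-k^2}\Big[\tilde a\bm u+\frac{(\bm k+\ph/2)(h+e/2)}{1+c+k^2-E}\Big].
\end{equation}

The cyclic sums simplify in terms of one complex vector $\bm\zeta$, defined by $\bm u_j+i\sqrt3\,\bm k_j/2=e^{2\pi ij/3}\bm\zeta$. Then $E=|\bm\zeta|^2$, and
\begin{align}
S_{\beta\gamma}&\equiv\sum_ik_{i\beta}u_{i\gamma}=\tfrac32(k_{1\beta}u_{1\gamma}-u_{1\beta}k_{1\gamma}),\\
Z_{\beta\gamma\delta}&\equiv\sum_ik_{i\beta}k_{i\gamma}u_{i\delta}=-{\rm Re}\,\zeta_\beta\zeta_\gamma\zeta_\delta .
\end{align}
The tensor $S$ is antisymmetric and $Z$ is symmetric. Let $\tau_\beta=Z_{\beta\gamma\gamma}$ and $Y_\beta=Z_{\beta\gamma\delta}\hat p_\gamma\hat p_\delta$.

The first-order part of $\bm m$ vanishes by Eq.~(\ref{eq:kin}). The next orders are
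\begin{align}
\bm m_2&=S\ph,\nonumber\\
\bm m_3&=(\tilde a+\tfrac12)\bm\tau-\bm Y+\ph\,\ph\cdot(\tfrac12\bm Y-\tfrac14\bm\tau),\\
\bm m_4&=\sum_i\bm k\,[h(c^2+E)-\tfrac12ce]+(\text{terms along }\ph).\nonumber
\end{align}
The omitted terms drop out because $\bm m_2\perp\ph$. With $W=|\bm k_1\times\bm u_1|^2$ and $\sum_ik_i^2=2E$, the averages over $\ph$ are
\begin{align}
\overline{|\bm m_2|^2}&=\tfrac32W,\nonumber\\
\overline{\bm m_2\cdot\bm m_4}&=\tfrac32W\sum_i\Big(\frac{k_i^2}{15}+\frac E3\Big)=\tfrac{17}{10}WE .
\end{align}

In unscaled units $\langle\zeta_\beta\zeta^*_\gamma\rangle_T=T\delta_{\beta\gamma}$. Wick's theorem gives $\langle W\rangle=2T^2$, $\langle WE\rangle=10T^3$, $\langle\tau^2\rangle=15T^3$, and $\langle Z_{\beta\gamma\delta}Z_{\beta\gamma\delta}\rangle=30T^3$. After averaging over $\ph$ as well,
\begin{align}
\langle Y^2\rangle=\langle(\ph\cdot\bm\tau)^2\rangle&=5T^3,\nonumber\\
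\langle(\ph\cdot\bm Y)^2\rangle=\langle(\ph\cdot\bm Y)(\ph\cdot\bm\tau)\rangle&=3T^3 .
\end{align}
The terms of $\bm m_3$ after the first therefore have mean square $61T^3/16$. Their angular mean is $-19\bm\tau/60$. It follows that
\begin{equation}
\langle|\bm m_3|^2\rangle=\Big(15\big|\tilde a+\tfrac{11}{60}\big|^2+\tfrac{277}{120}\Big)T^3 .
\end{equation}

The term $|\bm m_2|^2$ carries $p^{-5}$, and the next order carries $p^{-7}$. Expanding $p^2=\frac43(\kappa^2+E)$ gives the prefactor of Eq.~(\ref{eq:C}) and
\begin{equation}
3C=-\frac{75}{2}+\frac{51}{2}+\frac34\Big(15\big|\tilde a+\tfrac{11}{60}\big|^2+\frac{277}{120}\Big),
\label{eq:3C}
\end{equation}
which is the stated value of $C$.

\section{Comparison with earlier models}

For $k_ea\gg1$, the $a^2$ term of Eq.~(\ref{eq:C}) agrees with the $s$-wave result of Zhu \textit{et al.}~\cite{Zhu}, whose hard wall corresponds to $a\simeq\sqrt3\,y_c/2$. They neglect the coupling between $s$ and $d$ waves, which $\bm m_3$ includes.

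The first two terms of Eq.~(\ref{eq:3C}) have even parity. At fixed energy they multiply the leading rate by $1-4\xi/5$, where $\xi=E/\kappa^2$. The arXiv version of Ref.~\cite{Zhu} gives $1+9\xi/20$. Their own coordinate-space equation confirms our value. In their dimensionless variables it reads
\begin{equation}
\big[\hat K_1-1-\xi+\gamma^{3/2}(\hat A_0-\xi\hat A_1)\big]f=\lambda-\frac{\xi\lambda^3}{20}.
\end{equation}
Here $\hat K_1$ is the radial $p$-wave kinetic operator and $\gamma$ is small. Their formulas give $\hat A_0\lambda=-16/(\sqrt3\lambda^2)$, $\hat A_0\lambda^3=-64/\sqrt3$, and $\hat A_1\lambda=2\sqrt3$.

At zeroth order in $\gamma$, $f=-\lambda+\xi(\lambda^3+10\lambda)/20$. The source at the next order is then proportional to $(1-\xi/2)\lambda^{-2}+7\xi/40$. Its Abel-regularized overlap with $j_1(P\lambda)$, where $P=\sqrt{1+\xi}$, is $1-13\xi/20$. The outgoing flux is proportional to $P(1-13\xi/20)^2=1-4\xi/5+O(\xi^2)$.

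The $1^+$ channel sets the ultimate $T^2$ threshold law~\cite{Esry,Suno}, which has been observed far on the high-field side~\cite{Yoshida}. It requires a relative $p$ wave between atom and dimer, so its deep-dimer rate is of higher order in $Q\ell$ at fixed $x_\mu$. The fit of Ref.~\cite{Schmidt} suggests a near-threshold $1^+$ trimer in $^6$Li, which would enhance that channel. Parity is conserved even with dipolar splitting, so such a trimer would add a separate positive rate. Equation~(\ref{eq:main}) would remain the odd-parity rate and a lower bound on the total.

The fit function of Ref.~\cite{Liu} divides a thermally averaged association rate by $\Gamma_r$. Its tabulated curves follow $x^{3/2}e^{-x}$, which is the shape that the cascade equations give in the saturated limit $K_{AD}n_1\gg\Gamma_r$. In that limit the fitted amplitude measures $\Gamma_r/n_1$ rather than $K_{AD}$. That fit also reproduces the size of the low-field wing, but with a $K_{AD}$ that is 5 to 14 times smaller than in Table~\ref{tab:data}. The smaller coefficient offsets the missing interference.

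\section{Values used in the comparison with $^6$Li}

All measured values come from Tables A2--A4 of Ref.~\cite{Liu}. We drew an unweighted least-squares line through $\ln L_3$ on the part of each flank between roughly $10^{-1}$ and $10^{-3}$ of the peak. Each line has slope $-1/b$ and passes through the centroid listed here.
\begin{center}
\footnotesize
\begin{tabular}{cccc}
\toprule
$T$ ($\mu$K) & range (mG) & centroid (mG) & $L_3$ (m$^6$/s)\\
\midrule
0.35 & 22.1--36.0 & 28.55 & $1.79\times10^{-35}$\\
0.42 & 26.3--38.5 & 32.38 & $5.53\times10^{-36}$\\
1.16 & 55.5--86.9 & 71.19 & $1.21\times10^{-36}$\\
\bottomrule
\end{tabular}
\end{center}
Equations~(\ref{eq:main}) and (\ref{eq:step}) then give $K_{AD}$, with $\kt$ taken from the reported temperature. The wing values use log-log interpolation in Table~\ref{tab:F}. We omit the 0.16~$\mu$K set. There $b\approx1.4$~mG is close to the quoted bound on the field noise, and the predicted wing lies below the baseline.

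We have not corrected for background loss, residual saturation on the flank, or Fermi degeneracy at $T/T_F\approx0.5$--$0.6$. Taking $b$ from Eq.~(\ref{eq:x}) instead of the data gives 3.1, 3.7, and 10.3~mG. This lowers $K_{AD}$ by factors of 1.3, 6, and 5, but the last two values of $b$ do not match the observed slopes.

\begin{thebibliography}{99}
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{BH} E. Braaten and H.-W. Hammer, Phys. Rep. \textbf{428}, 259 (2006).
\bibitem{Rem} B. S. Rem \textit{et al.}, Phys. Rev. Lett. \textbf{110}, 163202 (2013).
\bibitem{GR} V. Gurarie and L. Radzihovsky, Ann. Phys. \textbf{322}, 2 (2007).
\bibitem{Ticknor} C. Ticknor, C. A. Regal, D. S. Jin, and J. L. Bohn, Phys. Rev. A \textbf{69}, 042712 (2004).
\bibitem{Gerken} M. Gerken \textit{et al.}, Phys. Rev. A \textbf{100}, 050701(R) (2019).
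\bibitem{Liu} S. Liu, Z. Xu, S. Peng, S. Peng, T. Shu, J. Li, and L. Luo, arXiv:2512.02479.
\bibitem{Yu} H. Yu, L. Sun, S. Liu, S. Peng, J. Li, and L. Luo, arXiv:2603.01818.
\bibitem{Li} J. Li, J. Liu, L. Luo, and B. Gao, Phys. Rev. Lett. \textbf{120}, 193402 (2018).
\bibitem{Waseem} M. Waseem, J. Yoshida, T. Saito, and T. Mukaiyama, Phys. Rev. A \textbf{99}, 052704 (2019).
\bibitem{Welz} K. Welz, M. Gerken, B. Zhu, E. Lippi, M. Rautenberg, L. Chomaz, and M. Weidem\"uller, arXiv:2210.15981.
\bibitem{Schmidt} M. Schmidt, L. Platter, and H.-W. Hammer, arXiv:1911.05749.
\bibitem{JPC} M. Jona-Lasinio, L. Pricoupenko, and Y. Castin, Phys. Rev. A \textbf{77}, 043611 (2008).
\bibitem{Zhu} S. Zhu, Z. Yu, and S. Zhang, arXiv:2201.00962.
\bibitem{Levinsen} J. Levinsen, N. R. Cooper, and V. Gurarie, Phys. Rev. Lett. \textbf{99}, 210402 (2007); Phys. Rev. A \textbf{78}, 063616 (2008).
\bibitem{DIncao} J. P. D'Incao, B. D. Esry, and C. H. Greene, Phys. Rev. A \textbf{77}, 052709 (2008).
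\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~18.18.
\bibitem{Esry} B. D. Esry, C. H. Greene, and H. Suno, Phys. Rev. A \textbf{65}, 010705(R) (2001).
\bibitem{Suno} H. Suno, B. D. Esry, and C. H. Greene, Phys. Rev. Lett. \textbf{90}, 053202 (2003).
\bibitem{Yoshida} J. Yoshida, T. Saito, M. Waseem, K. Hattori, and T. Mukaiyama, Phys. Rev. Lett. \textbf{120}, 133401 (2018).
\end{thebibliography}
\end{document}
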